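\documentclass[letterpaper,twocolumn,aps,prl]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Antisymmetric exchange beyond the leading order and spin relaxation in dilute $n$-doped III-V semiconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gor'kov and Krotkov [Phys. Rev. B \textbf{67}, 033203 (2003)] found that the angle which measures the Dzyaloshinskii-Moriya exchange between two shallow donors is proportional to their separation $R$. We calculate all the terms of this angle that survive at $R\to\infty$, Coulomb correlations included. In Bohr radii, $R$ must be replaced by $R-\frac72\ln R+6.97$. For the rotated exchange Hamiltonian we then prove an exact law for the initial decay of the polarization in the dilute limit, with the thermal freezing of clusters taken into account. At fixed temperature the loss grows as the sixth power of the logarithm of time.

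PACS number(s): 71.70.Gm, 71.70.Ej, 76.30.Da
\end{abstract}
\maketitle

Electrons in lightly doped $n$-GaAs keep their spin polarization for about 100 ns \cite{kikkawa,dzhioev}. Kavokin \cite{kav01} proposed that on the insulating side of the metal-insulator transition this time is limited by the Dzyaloshinskii-Moriya (DM) part of the exchange between donors. Testing the proposal requires both the spin Hamiltonian of a pair and the dynamics that it generates in a random ensemble.

Gor'kov and Krotkov \cite{GK} attacked the first problem by the median-plane method \cite{GP,HF}, which accounts for the Coulomb correlations of the tunneling electrons. They obtained a Heisenberg exchange between spins rotated against each other through an angle proportional to the distance $R$. The rotated form has since been studied in other geometries \cite{kav04,baruffa}. For bulk donors, however, the linear law is to our knowledge still the only asymptotically exact result \cite{GK2,kav08}.

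For the dynamics, Ref.~\cite{GK} used frequency moments and found a relaxation rate proportional to the donor concentration $n_D$. A proper treatment of thermally frozen clusters \cite{bhatt} was left open. Kavokin \cite{kav08} objected that the moments are dominated by rare close donors, and gave a percolation estimate instead. Building on work on hopping \cite{LDK}, he also argued qualitatively that the smallest relaxing cluster is a closed triad, whose spin quartet is split and which drops out when frozen. We owe this picture to him. What has been missing is a controlled calculation of the decay.

Here we go further on both problems. We put $\hbar=m_e=a_{\rm B}=1$, so that the energy unit is 2Ry, and write the Dresselhaus term \cite{dresselhaus} as
\begin{equation}
\hat{\mathcal H}_{\rm so}=\lambda\,\mathbf Y(\hat{\mathbf p})\cdot\hat{\mathbf s},\qquad Y_x=p_x(p_y^2-p_z^2),
\end{equation}
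with cyclic permutations for $Y_y$ and $Y_z$. For GaAs, $\lambda=\alpha_{\rm so}({\rm Ry}/E_g)^{1/2}\approx0.0046$. To first order in $\lambda$, the rotation vector of a pair with axis $\hat{\bm\zeta}$ is shown below to be $\bm\gamma=\lambda\Lambda(R)\mathbf Y(\hat{\bm\zeta})$, where
\begin{equation}
\Lambda=R-\tfrac72\ln R+C+O(R^{-1/2}),\quad C\approx6.97.
\label{main}
\end{equation}
Ref.~\cite{GK} has the first term. The constant is given exactly by Eq.~(\ref{C}). We derive (\ref{main}) by the same asymptotic method, estimating the order of the discarded terms. Our second result, the relaxation law (\ref{law}), is proved for the spin Hamiltonian.

We begin with a formula for $\Lambda$ that holds at any $R$. Let the donors A and B lie at $\zeta=\mp R/2$, and let $\hat{\mathcal H}_0$ be the two-electron Hamiltonian at $\lambda=0$. Its lowest singlet and triplet have real orbital functions $\Psi_\pm$ and energies $E\mp J/2$. The function $\psi=(\Psi_++\Psi_-)/\sqrt2$ has electron 1 on A and electron 2 on B. Denoting by $\tilde\psi$ the function with the electrons interchanged, we have
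\begin{equation}
(\hat{\mathcal H}_0-E)\psi=-\tfrac12J\tilde\psi .
\label{psi}
\end{equation}

We project the full Hamiltonian on the four states $(\psi|\mu\nu\rangle-\tilde\psi|\nu\mu\rangle)/\sqrt2$, where $\mu$ and $\nu$ label the spins on A and B. Since $\mathbf Y(\hat{\mathbf p})=i\mathbf Y(\nabla)$ and $\mathbf Y(\nabla)$ is real and antisymmetric, only its elements between $\psi$ and $\tilde\psi$ survive. Both functions are axially symmetric, so $\mathbf Y(\nabla)$ may be averaged over rotations about the axis. Its components are harmonic cubic polynomials, and the average is therefore $\mathbf Y(\hat{\bm\zeta})D$ with
\begin{equation}
D=\partial_\zeta^3-\tfrac32\,\partial_\zeta\nabla_\perp^2 .
\end{equation}
In terms of the spin permutation $\hat P=\frac12+2\hat{\mathbf s}_{\rm A}\cdot\hat{\mathbf s}_{\rm B}$, the projection gives
\begin{eqnarray}
\hat{\mathcal H}_{\rm ex}&=&\tfrac12J\,[1-i\bm\gamma\cdot(\hat{\mathbf s}_{\rm A}-\hat{\mathbf s}_{\rm B})]\hat P\nonumber\\
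&=&J\,[\hat{\mathbf s}_{\rm A}\cdot\hat{\mathbf s}_{\rm B}+\tfrac14-\bm\gamma\cdot(\hat{\mathbf s}_{\rm A}\times\hat{\mathbf s}_{\rm B})],
\label{Hex}
\end{eqnarray}
where $\bm\gamma=\lambda\Lambda\mathbf Y(\hat{\bm\zeta})$ and
\begin{equation}
J\Lambda=\langle\psi|\mathcal D|\tilde\psi\rangle,\qquad \mathcal D=D_1-D_2 .
\label{exact}
\end{equation}

The constant in (\ref{main}) is sensitive to the donor core, where the quasiclassical wavefunction of Ref.~\cite{GK} does not apply. We therefore solve the one-center problem exactly, by the method of Ref.~\cite{DL}. For $\varphi=e^{-r}/\sqrt\pi$ one has
\[
D\varphi=-(1+3/r+3/r^2)P_3(\cos\theta)\,\varphi,
\]
with $P_3$ the Legendre polynomial. The equation $(-\frac12\nabla^2-1/r+\frac12)(gP_3\varphi)=-D\varphi$ for the first-order correction becomes
\begin{equation}
g''+\Big(\frac2r-2\Big)g'-\frac{12}{r^2}\,g=-2-\frac6r-\frac6{r^2}.
\label{ode}
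\end{equation}
Its homogeneous solutions are $v$ and $ue^{2r}$, where
\begin{eqnarray*}
v&=&1+\frac6r+\frac{18}{r^2}+\frac{30}{r^3}+\frac{45}{2r^4},\\
u&=&\frac1{r^2}-\frac5{r^3}+\frac{15}{2r^4}.
\end{eqnarray*}
Substitution shows that (\ref{ode}) is solved by
\begin{eqnarray}
g&=&r+\frac{23}3+\frac{32}r+\frac{75}{r^2}+\frac{90}{r^3}\nonumber\\
&&-2v\,(\ln2r+\gamma_{\rm E})-6u\,e^{2r}E_1(2r).
\label{g}
\end{eqnarray}
Here $\gamma_{\rm E}$ is Euler's constant and $E_1$ is the exponential integral. At small $r$ we have $ue^{2r}=v/3+O(r^3)$ and
\[
E_1(2r)+\ln 2r+\gamma_{\rm E}=2r-r^2+\tfrac49r^3-\tfrac16r^4+\dots
\]
All the singular terms thus cancel, and $g(0)=\frac12$. This is the only solution that is finite at the origin and does not grow exponentially. At large $r$,
\begin{equation}
g=r-2\ln r+c+O(r^{-1}\ln r),
\label{gas}
\end{equation}
with $c=\frac{23}3-2\gamma_{\rm E}-2\ln2$.

Next we reduce (\ref{exact}) to an integral over the median hyperplane $\Sigma$, on which $\zeta_1=\zeta_2=\zeta$. Let $\Omega$ be the half-space $\zeta_1<\zeta_2$, and put
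\[
\partial_n=\partial_{\zeta_1}-\partial_{\zeta_2},\qquad Q=\int_\Sigma\psi\tilde\psi\,d\zeta\,d^2\rho_1d^2\rho_2 .
\]
The transverse coordinates $\bm\rho_{1,2}$ that matter on $\Sigma$ are of order $R^{1/2}$. There, with relative error $O(R^{-1/2})$, we have $\partial_{\zeta_{1,2}}\psi=\mp\psi$ and $\partial_{\zeta_{1,2}}\tilde\psi=\pm\tilde\psi$.

The operator $\mathcal D$ is odd under the interchange of electrons. Hence
\begin{equation}
J\Lambda=\int_\Omega(\psi\mathcal D\tilde\psi-\tilde\psi\mathcal D\psi)=-2\int_\Omega\tilde\psi\mathcal D\psi+6Q .
\label{parts}
\end{equation}
In the integration by parts, each of the two third derivatives leaves the boundary term $\psi\tilde\psi''-\psi'\tilde\psi'+\psi''\tilde\psi\approx3\psi\tilde\psi$. The boundary terms with $\nabla_\perp^2$ are of higher order.

Define $G$ in $\Omega$ by
\begin{equation}
(\hat{\mathcal H}_0-E)(G\psi)=-\mathcal D\psi,\qquad\langle\psi|G|\psi\rangle=0 .
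\label{G}
\end{equation}
Green's formula and Eq.~(\ref{psi}) give
\begin{equation}
-\int_\Omega\tilde\psi\mathcal D\psi=\int_\Sigma\big(Gj-\tfrac12\psi\tilde\psi\,\partial_nG\big),
\label{green}
\end{equation}
where $j=\frac12(\psi\partial_n\tilde\psi-\tilde\psi\partial_n\psi)\approx2\psi\tilde\psi$. They also give $\int_\Sigma j=J/2$, with an exponentially small relative error, so that $J\approx4Q$. As will be seen presently, $\partial_nG\approx2$. Equations (\ref{parts}) and (\ref{green}) then yield
\begin{equation}
\Lambda=\langle G\rangle+1+O(R^{-1/2}),
\label{LG}
\end{equation}
where the average is over $\Sigma$ with the weight $j$. The large terms of $G$ turn out to be constant on $\Sigma$, and its variable part is $O(1)$. The weight is consequently needed only to leading order.

Following Refs.~\cite{GP,HF}, write $\psi=e^{L}\varphi(r_{1\rm A})\varphi(r_{2\rm B})$. In the tunneling region
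\begin{equation}
\partial_nL=\frac1{r_{1\rm B}}+\frac1{r_{2\rm A}}-\frac1R-\frac1{r_{12}},
\end{equation}
and $L$ vanishes when either electron is at its own donor. Integration along the lines $\zeta_1+\zeta_2={\rm const}$ gives the known value on $\Sigma$,
\begin{equation}
e^{2L}=\frac{8\rho_{12}\,e^{-q}}{R\,q(2-q)^2},\qquad q=1-\frac{2|\zeta|}R .
\label{L}
\end{equation}

To find $G$, we rewrite (\ref{G}) as
\[
-\tfrac12\nabla^2G-\nabla\ln\psi\cdot\nabla G=-\mathcal D\psi/\psi,
\]
where $\nabla$ is six-dimensional. For $L=0$ its exact solution is
\begin{equation}
G_0=g(r_{1\rm A})P_3(\cos\theta_1)+g(r_{2\rm B})P_3(\cos\theta_2).
\end{equation}
Each angle is measured from the direction to the other donor. The remainder $G_1=G-G_0$ obeys
\begin{eqnarray}
&&-\tfrac12\nabla^2G_1-\nabla\ln\psi\cdot\nabla G_1\nonumber\\
&&\qquad=\nabla L\cdot\nabla G_0-\Big[\frac{\mathcal D\psi}\psi-\frac{\mathcal D(\varphi\varphi)}{\varphi\varphi}\Big].
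\label{G1}
\end{eqnarray}
In the tunneling region the left side reduces to $\partial_nG_1$. The first term on the right reduces to $\partial_nL$, and the bracket to $3\partial_nL$. Like $L$, the function $G_1$ vanishes when either electron is at its own donor, because a neutral donor exerts no force in this approximation. Therefore
\begin{equation}
G_1=-2L .
\label{G1L}
\end{equation}

The terms discarded in (\ref{G1}) are of two kinds. Those of the first kind contain two or more derivatives of $L$ or $G_1$, or one transverse derivative multiplied by $\rho/r$. Where the electrons pass each other, at $r_{12}\sim R^{1/2}$, they are $O(1/R)$, and farther out they fall off as $r_{12}^{-2}$. Their integral is $O(R^{-1/2})$. Terms of the second kind contain one longitudinal derivative multiplied by $1/r$, and contribute $O(R^{-1}\ln R)$. These estimates fail only for $r_{12}\lesssim1$ or $q\lesssim1/R$. By the weight given next, those regions carry fractions $R^{-3/2}$ and $R^{-5/2}$ of the flux.

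It remains to take the average. Let $x_{1,2}=R/2\pm\zeta$ and $\sigma^2=x_1x_2/R=q(2-q)R/4$. On $\Sigma$,
\[
\psi\tilde\psi=\pi^{-2}\exp\big[2L-2R-(\rho_1^2+\rho_2^2)/2\sigma^2\big].
\]
The transverse integration leaves the weight
\begin{equation}
w(q)=q^{3/2}(2-q)^{1/2}e^{-q},\qquad0<q<1 .
\end{equation}
As a check,
\[
J=4Q=4\sqrt\pi R^{5/2}e^{-2R}\!\int_0^1\! w\,dq=1.637R^{5/2}e^{-2R},
\]
which is the Herring-Flicker splitting \cite{HF}.

At fixed $q$, the distance $\rho_{12}$ has the distribution $\rho_{12}^2e^{-\rho_{12}^2/4\sigma^2}d\rho_{12}$, and the center of mass is Gaussian with mean square $\sigma^2$. Thus
\[
\langle\rho_{1,2}^2\rangle=\tfrac52\sigma^2,\qquad\langle\ln\rho_{12}\rangle=\ln\sigma+1-\tfrac12\gamma_{\rm E}.
\]
Using (\ref{gas}), $r\approx x+\rho^2/2x$ and $P_3\approx1-3\rho^2/x^2$, we find
\[
G_0=R+2c-2\ln(x_1x_2)-\tfrac52\big(\rho_1^2/x_1+\rho_2^2/x_2\big).
\]
The transverse averages are therefore
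\begin{eqnarray*}
\langle G_0\rangle_q&=&R-4\ln R+2c-\tfrac{25}4+4\ln2\\
&&-2\ln[q(2-q)],\\
\langle G_1\rangle_q&=&\tfrac12\ln R-2\ln2-1+\tfrac12\gamma_{\rm E}\\
&&+q+\tfrac12\ln q+\tfrac32\ln(2-q).
\end{eqnarray*}
The $q$-dependent terms add up to $-\ln w$. Equation (\ref{LG}) now gives (\ref{main}), with
\begin{equation}
C=\frac{109}{12}-2\ln2-\frac72\gamma_{\rm E}-\frac{\int_0^1w\ln w\,dq}{\int_0^1w\,dq}.
\label{C}
\end{equation}
Expanding $(2-q)^{1/2}e^{-q}$ in powers of $q$, one finds $\int w\,dq=0.2308$ and $\int w\ln w\,dq=-0.2985$. Hence $C\approx6.97$.

The same steps apply to one electron tunneling to an empty donor. There $\Lambda=2\langle G\rangle+2$, $e^L=2e^{-1/2}$ and $\langle\rho^2\rangle=R/2$, which gives
\begin{equation}
\Lambda_{\rm hop}=R-4\ln R+2c-1 .
\end{equation}
The hopping and exchange angles coincide at leading order \cite{kav08}. We see that they differ at the next one, by the term $\frac12\ln R$ that comes from the repulsion of the two electrons.

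Let us now consider relaxation. The donors are placed independently at random, with concentration $n_D=\ell^{-3}$, in a volume that is sent to infinity first. We adopt the Hamiltonian of Refs.~\cite{kav01,GK},
\begin{equation}
\hat{\mathcal H}=\sum_{i<j}J(R_{ij})\,\hat{\mathbf s}_i\cdot O_{ij}\hat{\mathbf s}_j ,
\label{H}
\end{equation}
where $O_{ij}$ is the rotation through $\bm\gamma_{ij}$. It agrees with (\ref{Hex}) to first order. We shall need only that $\ln J=-2R+O(\ln R)$ and $\Lambda/R\to1$.

The initial state is proportional to $\exp(-\hat{\mathcal H}/T+h\hat M)$, with $\hat M=\sum_i\hat s_{iz}$. It describes equilibrium in a field that is switched off at $t=0$. Let $m(t)$ be the polarization per donor, averaged over the positions, and let $\bar m(t)=t^{-1}\int_0^tm\,dt'$. Introduce three lengths,
\begin{eqnarray}
r_T&=&\max(0,-\tfrac12\ln T),\nonumber\\
r_t&=&\tfrac12\ln(\lambda^2t),\qquad r_*=\tfrac12\ln t .
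\end{eqnarray}
By the dilute limit we mean that $\ell\to\infty$, the angles stay small, $\lambda\ell\to0$, and the ratios of these lengths to $\ell$ tend to constants. We take the limit of $r_t/\ell$ to exceed that of $r_T/\ell$. The field $h$ is sent to zero last.

In this limit, for small $\eta=n_Dr_*^3$,
\begin{eqnarray}
1-\frac{\bar m(t)}{m(0)}&=&\frac{\pi^2n_D^2}{36}\Big[6(r_t^2-r_T^2)^3-(r_t-2r_T)_+^3\nonumber\\
&&\times(r_t^3+6r_t^2r_T+6r_tr_T^2+4r_T^3)\Big]\nonumber\\
&&+\,O(\eta^3),
\label{law}
\end{eqnarray}
where $(y)_+=\max(y,0)$. The explicit term is the number of triangles per donor whose three sides all lie between $r_T$ and $r_t$. Each such triangle loses, on average, exactly the polarization of one free spin.

For the proof, join the donors that are closer than $r=2r_*$ into clusters. A cluster $K$ has $|K|$ donors and total spin component $\hat M_K$. Its Hamiltonian $\hat{\mathcal H}_K$ includes all the pairs within it. The norm of its coupling $\hat X_K$ to the other donors is at most $\sum_{i\in K}W_i$, where $W_i$ is the sum of $J(R_{ij})$ over $R_{ij}>r$. The mean of $W_i$ is
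\[
4\pi n_D\int_r^\infty JR^2dR=e^{-2r+O(\ln\ell)} .
\]
Thus the means of $tW_i$ and $W_i/T$ tend to zero.

We use two operator inequalities. Removing $\hat X_K$ from the dynamics changes $\hat M_K(t)$ by at most $2t\|\hat X_K\|\,\|\hat M_K\|$ in norm. Adding a Hermitian operator $\hat B$ to the exponent of a Gibbs state changes the mean of any observable $\hat A$ by at most $\|\hat A\|\,\|\hat B\|$. The second holds because the derivative of that mean is the Kubo covariance of $\hat A$ and $\hat B$, a scalar product in which the square of an operator is bounded by its variance.

It follows that treating $K$ as isolated, both in the dynamics and in the initial state, changes its polarization by at most
\begin{equation}
\tfrac12|K|\,(2t+1/T)\,\|\hat X_K\| .
\label{dec}
\end{equation}
For clusters of bounded size this error, per donor, vanishes in the dilute limit.

To control the sizes, put $b=4\pi n_Dr^3/3$. If a given donor belongs to a cluster with $|K|\ge k$, it belongs to a tree of $k$ donors whose bonds are all shorter than $r$. There are $k^{k-2}$ labeled trees, so the probability of this event is at most
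\begin{equation}
k^{k-2}b^{k-1}/(k-1)!\le(eb)^{k-1}.
\label{size}
\end{equation}
For small $\eta$, large clusters are exponentially rare, and all the clusters may be treated as isolated.

At $h=0$ an isolated cluster has no polarization, by time reversal. By the second inequality, its polarization at any time is therefore at most $h|K|^2/4$. According to (\ref{size}), the clusters with $|K|\ge4$ contribute $O(h\eta^3)$ per donor. Likewise $m(0)=\frac h4[1+O(\eta)]$ at small $h$, the main term coming from single donors.

Single donors lose nothing, and neither do pairs. Indeed, a rotation of one spin makes the exchange isotropic \cite{SEA}, so a pair conserves an operator that differs from $\hat M_K$ by $O(\lambda\ell)\to0$. Only triples remain.

Let a triple have sides $R_1<R_2<R_3$ and couplings $J_1,J_2,J_3$. At fixed positions in units of $\ell$, the ratios $J_2/J_1$ and $J_3/J_2$ tend to zero exponentially. Small rotations of the spins make the first two bonds isotropic. The third is left with a rotation through an angle $\Phi$ about an axis $\mathbf e$, where up to a sign
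\begin{equation}
\Phi\,\mathbf e=\lambda\Big[\sum_{\rm sides}R_k\mathbf Y(\hat{\bm\zeta}_k)+o(\ell)\Big]
\end{equation}
and the sides are oriented around the triangle. The sum is a real analytic function of the positions. It is not identically zero: for a right triangle with legs along two cubic axes, only the hypotenuse contributes. Hence $\Phi\sim\lambda\ell$ for almost every triangle.

In the rotated frame the component $S_e$ of the total spin is conserved. The states with $S_e=\pm\frac32$ have the energy $E_0=\frac14\sum J_k$. The states with $S_e=\frac12$ contain one flipped spin, which hops around the triangle with total phase $\Phi$. Their energies are $E_0-\mu/2$, where $\mu$ is an eigenvalue of the $3\times3$ Laplacian with weights $J_k$ and flux $\Phi$:
\begin{eqnarray}
&&\mu^3-2\mu^2\sum_kJ_k+3\mu\sum_{k<l}J_kJ_l\nonumber\\
&&\qquad=2J_1J_2J_3(1-\cos\Phi).
\end{eqnarray}
The energies for $S_e=-\frac12$ are the same, by time reversal. Two of the roots, close to $2J_1$ and $\frac32J_2$, belong to the doublets. The third gives the splitting of the quartet,
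\begin{equation}
\omega=\frac{\Phi^2\,[1+O(\Phi^2)]}{6\,(J_1^{-1}+J_2^{-1}+J_3^{-1})}.
\label{omega}
\end{equation}
This confirms the estimate $\omega\sim\Phi^2J_3$ of Ref.~\cite{kav08} and fixes its coefficient.

The anisotropic part of the Hamiltonian has norm $O(J_3\Phi)$, while the gaps within each sector of $S_e$ are at least of order $J_2$. The eigenvectors thus converge to the states with definite $S$ and $S_e$. The resulting error in $\hat M_K(t)$ tends to zero uniformly in time, since the exact energies are retained. In this basis the only time-dependent elements of the total spin are those between $S_e=\pm\frac32$ and $S_e=\pm\frac12$ in the quartet. They oscillate with frequency $\omega$.

There are now three cases, up to a set of measure zero.

(i) If $R_1<r_T$, then $J_1/T\to\infty$. The quartet is empty, and nothing is lost.

(ii) If $R_3>r_t$, then $\omega t=e^{2(r_t-R_3)+O(\ln\ell)}\to0$, and again nothing is lost.

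(iii) If $r_T<R_1$ and $R_3<r_t$, then $J_1/T\to0$ and $\omega t\to\infty$. To first order in $h$ the polarization is $\frac h8\,{\rm Tr}\,[\hat M_K(t)\hat M_K]$, and the oscillating elements average to zero. There are four of them, each with squared modulus $\frac34\sin^2\vartheta$, where $\vartheta$ is the angle between $\mathbf e$ and the $z$ axis. The loss is $\frac38h\sin^2\vartheta$.

A cyclic permutation of the crystal axes preserves the sides of the triangle and permutes the components of $\mathbf e$. The mean of $\sin^2\vartheta$ is therefore $\frac23$, and the mean loss in case (iii) is $h/4$, the polarization of one free spin. The limit may be taken under the integral over positions because the polarization of a triple is bounded.

A triangle of type (iii) is a complete cluster with probability $1-O(\eta)$. The number of such triangles per donor is
\begin{equation}
\frac{n_D^2}6\,8\pi^2\int R_1R_2R_3\,dR_1dR_2dR_3 .
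\label{count}
\end{equation}
Here the sides, now unordered, run from $r_T$ to $r_t$ subject to the triangle inequalities. The whole cube gives the first term in (\ref{law}). The three regions in which one side exceeds the sum of the other two give the second. This completes the proof.

The same argument gives a bound for any $\eta$ and any initial state. Choose $r/r_*$ to be any constant greater than one. If the bonds shorter than $r$ in a cluster form a tree, all of them can be made isotropic at once. The rotated total spin commutes with these bonds, and the longer bonds change it by at most $O(t\sum_{i\in K}W_i)\to0$. Hence, in the dilute limit,
\begin{equation}
|m(t)-m(0)|\le p(r),
\end{equation}
where $p(r)$ is the probability that the cluster of a given donor is infinite or contains a loop.

At fixed temperature $r_T/\ell\to0$, and (\ref{law}) reduces to
\begin{equation}
1-\frac{\bar m(t)}{m(0)}=\frac{5\pi^2}{2304}\,n_D^2\ln^6(\lambda^2t)+O(\eta^3).
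\end{equation}
If also $\ln(1/\lambda)\ll\ell$, the time $\tau_\epsilon$ needed to lose a small fraction $\epsilon$ of the polarization is given by
\begin{equation}
\ln\tau_\epsilon=2\Big(\frac{36\,\epsilon}{5\pi^2}\Big)^{1/6}n_D^{-1/3}\,[1+O(\epsilon^{1/2})].
\end{equation}
No single relaxation rate reproduces this behavior. The moment estimate $1/\tau\propto n_D\lambda^2$ \cite{GK} would predict complete relaxation at these times. The terms of the moments that it retains come from pairs, and describe satellites of weight $O(\gamma^2)$ at the frequency $J$, not a decay. The rates based on diffusion through the infinite cluster \cite{kav08} would predict no loss yet.

The limits of these results should be stated. Equation (\ref{main}) is an asymptotic expansion, and its remainder is not small at $R=3$--$7$. At such distances one should evaluate (\ref{exact}) with accurate molecular wavefunctions, which we have not done. Equation (\ref{law}) applies before the exchange network percolates. It also omits the hyperfine fields, which dominate in GaAs at such low doping \cite{dzhioev,smirnov}. We therefore do not settle whether the DM mechanism accounts for the lifetime observed at $10^{16}$ cm$^{-3}$.

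Finally, the rotated form (\ref{H}) is derived only to first order in $\lambda$. At higher orders there may be power-law spin couplings, as in quantum dots \cite{GSS}, and nothing forbids a splitting of the triplet of a pair. Suppose that such a splitting is present and is of order $\lambda^2J$, up to powers of $R$. The proof above then applies with pairs in place of triples. A pair with uniaxial splitting loses $\frac43$ of a spin, so the relative loss becomes $\frac{8\pi}9n_D(r_t^3-r_T^3)+O(\eta^2)$. For a biaxial splitting it is $\frac32$ times larger. In either case the decay remains logarithmic in time.

In conclusion, we have found the DM angle of two shallow donors with an absolute error that vanishes at large separation, whereas the error of the linear law grows as $\ln R$. The calculation includes the exact first-order donor wavefunction and shows that exchange and hopping rotate the spin through different angles. For the rotated exchange Hamiltonian in the dilute limit, we have replaced the estimates of the initial spin decay by an exact law that includes the freezing of clusters.

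\end{document}
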